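# Plane curves with isomorphic complements: new counterexamples and equisingularity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Yoshihara [Y2] conjectured that irreducible curves $C,D\subset\mathbb P^2$ with isomorphic complements are projectively equivalent. The following is known.

- Blanc [B] gave counterexamples of degree 39 over every field with more than two elements. In general they have nine branches at their singular point.
- Costa [C] gave unicuspidal counterexamples of degree $4m+1$ for $m\ge2$. His construction yields infinite families of curves with the same complement [BFH, Prop. A.3].
- Hemmig [H] proved the conjecture in degree $\le7$ over algebraically closed fields, and gave counterexamples of degree 8 with two branches. He also showed that a complement belongs to at most two inequivalent curves if these have at least three branches [H, Cor. 2.9].

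Hemmig left two questions open. Can three inequivalent curves with two branches have the same complement [H, Rem. 2.10]? Can an isomorphism between complements of singular curves have a non-symmetric resolution [H, Rem. 2.5]?

To my knowledge, non-unicuspidal counterexamples were known only in degrees 8 and 39. It was also unknown whether the complement determines the singularity type, and whether the number of branches is bounded.

Our first theorem strengthens Blanc's.

**Theorem 1.** Over every field $k$ with more than two elements there are geometrically irreducible curves $C,D\subset\mathbb P^2_k$ of arbitrarily large degree $d$ such that:

- $\mathbb P^2\setminus C\simeq\mathbb P^2\setminus D$ over $k$;
- $C$ and $D$ are not isomorphic, even over $\bar k$;
- each curve has exactly one singular point, with two branches.

If $\operatorname{char}k\ne2$, one can take $d=9q+1$ or $d=18q+2$ for any $q\ge2$. If $|k|\geq 4$, one can take any Fibonacci number $d=F_{4i+2}=8,55,377,\dots$ with $i\ge1$.

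The new degrees include $19,28,38,46,55,56,\dots$. The second theorem applies to all curves and limits how far the conjecture can fail. Call two plane curves *equisingular* if they have embedded resolutions whose total transforms have isomorphic weighted dual graphs, with the strict transforms corresponding. Over $\mathbb C$ this means equal degrees and equal topological types of singularities.

**Theorem 2.** Let $k$ be algebraically closed, of any characteristic. Let $\varphi:\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ be an isomorphism, where $C,D$ are irreducible and $d=\deg C$.

(a) The curves $C$ and $D$ are equisingular.

(b) If $\varphi$ does not extend to an automorphism of $\mathbb P^2$, then $C$ has at most ten branches at any point. If it has at least three, then $3\mid d$. If it has at least five, then $d\equiv\pm12\pmod{27}$.

(c) If $C$ is not a rational unicuspidal curve, then at most two projective equivalence classes of curves have complement isomorphic to $\mathbb P^2\setminus C$.

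Part (c) answers Hemmig's first question. It is optimal by Theorem 1 and Costa's families. The proof of (a) shows that the resolution is symmetric whenever $C$ has at least two branches, which answers the second question for those curves. Part (b) contrasts with the affine plane, where any number of punctures occurs [BFH, Thm. 2].

By Blanc's example, the bound in (b) is within one of optimal. I do not decide whether ten branches occur, nor whether there are counterexamples over $\mathbb F_2$.

In Sections 2–5 the field is algebraically closed. We write SNC for simple normal crossings.

## 2. Towers

For a set $T$ of curves put $|T|=\det(-U\cdot U')_{U,U'\in T}$, with $|\emptyset|=1$. We use two standard facts.

**(G)** Let $T$ be a negative definite SNC forest. The $(U,U')$ entry of the inverse of $(-U\cdot U')$ is $|T-[U,U']|/|T|$, where $[U,U']$ is the path from $U$ to $U'$. The entry is $0$ if there is no such path.

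**(Ch)** A chain $T$ with self-intersections $\le-2$, read from an end $U$, is determined by the reduced fraction $|T-U|/|T|\in(0,1)$. The determinants of its successive tails strictly decrease.

A *tower* is a sequence of blow-ups of $\mathbb P^2$ in which each centre lies on the exceptional curve created just before. Its exceptional curves, ordered by age, form a tree $\mathcal T$ with $|\mathcal T|=1$.

For $U\in\mathcal T$, let $P_U$ be the divisor supported on $\mathcal T$ that has intersection $-1$ with $U$ and $0$ with the other components. Its coordinates $p_i$ in the basis of total exceptional divisors form the multiplicity sequence of a branch transversal to $U$. Put
$$N_U=-P_U^2=\sum p_i^2=|\mathcal T-U|,\qquad s_U=-K\cdot P_U=\sum p_i .$$
Note that $N_U\equiv s_U\pmod 2$.

We also use the classical description of $\mathcal T$ by Newton pairs (see [EN]). It is purely combinatorial, so it holds in every characteristic.

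**(T)** Every vertex has valency at most 3, and the last has valency at most 2. Mark the trivalent vertices and the last vertex. Each marked vertex $U$ arises from the preceding marked vertex $Z$ by resolving a monomial valuation at a free point of $Z$. If its coprime weights are $(\mu,\nu)$, where $\mu$ is the weight of $Z$, then
$$N_U=\mu(\mu N_Z+\nu),\qquad s_U+1=\mu(s_Z+1)+\nu. \tag{1}$$
For the first marked vertex the same holds with $N_Z=s_Z=0$ and $\mu\le\nu$.

The curves older than $U$ form two branches at $U$, of determinants $\mu$ and $\mu N_Z+\nu$. Such a branch is empty exactly when its determinant is 1. The first is a *twig*, that is, a chain attached by an end. The second, if nonempty, contains the oldest curve. If $U$ is trivalent, its third branch consists of all younger curves, so it contracts to a smooth point and has determinant 1.

In particular, the determinants of the older branches at the marked vertices determine the weighted tree.

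## 3. The number of branches

The degrees of $C$ and $D$ agree, since $\operatorname{Pic}(\mathbb P^2\setminus C)=\mathbb Z/d$. Assume from now on that $\varphi$ does not extend to an automorphism of $\mathbb P^2$.

By [B, Lemma 2.2], the minimal resolution $\pi,\eta:X\to\mathbb P^2$ of $\varphi$ consists of two towers. Their exceptional trees are $R+\Gamma$ and $R+\Gamma'$ respectively. Here $\Gamma,\Gamma'$ are $(-1)$-curves with $\pi(\Gamma')=C$ and $\eta(\Gamma)=D$, and all components of $R$ have square $\le-2$.

We have $R\neq\emptyset$, because $\mathbb F_1$ has only one $(-1)$-curve. So $R$ has one or two connected components, and each of $\Gamma,\Gamma'$ meets each of them once.

Let $H,H'$ be the pull-backs of a line by $\pi,\eta$. Put
$$M=P_\Gamma,\quad N=N_\Gamma=|R|,\quad s=s_\Gamma,\quad \delta=9N-s^2,\quad a=H\cdot H',\quad m=\Gamma\cdot\Gamma'.$$
Define $M'$ and $s'$ in the same way from $\eta$. Then $M'^2=-|R|=-N$.

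The classes $H,M$ form an orthogonal basis of $R^\perp$, and $H'\cdot\Gamma=d$. Hence $H'=aH-dM$. The equalities $H'^2=1$ and $K\cdot H'=-3$ give
$$a^2-1=Nd^2,\qquad a-1=sd/3. \tag{2}$$
By symmetry $s'=s$. Dividing gives $a+1=3Nd/s$, and therefore
$$d\delta=6s,\qquad (a+1)/N=18/\delta. \tag{3}$$

We have $M'=NdH-aM$, so $M\cdot M'=aN$. Decompose orthogonally
$$\Gamma=M/N-\Xi,\qquad \Gamma'=M'/N-\Xi',$$
with $\Xi,\Xi'$ in the $\mathbb Q$-span of $R$. Then
$$-\Xi^2=-\Xi'^2=1-1/N,\qquad a/N=m-\Xi\cdot\Xi'. \tag{4}$$
By (G) and the Cauchy–Schwarz inequality, $0<-\Xi\cdot\Xi'\le1-1/N$. Thus
$$m<18/\delta\le m+1,$$
and equality forces $\Xi=\Xi'$.

The positive integer $\delta$ is even, and $-\delta$ is a square modulo 9. So $\delta<18$ implies $\delta\in\{2,8,14\}$. We have proved the following.

**Proposition 3.** Either $m=0$, or $(m,\delta)$ is one of $(1,14)$, $(2,8)$, $(8,2)$. In the last case $\Xi=\Xi'$.

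*Proof of Theorem 2(b).* The curve $C$ is smooth away from the point $\pi(\Gamma)$. Its branches there correspond to the points of $\Gamma'\cap(R\cup\Gamma)$, of which there are at most $m+2\le10$.

Three branches force $m\ge1$. Then $3\nmid\delta$, so $3\mid d$ by (3). Five branches force $\delta=2$. Then $d=3s$ and $s^2\equiv-2\pmod 9$, so $s\equiv\pm4\pmod 9$. ∎

## 4. Equisingularity

### 4.1 Reduction to a symmetry of a tree

Write $R=R_1\sqcup R_2$ with $A=|R_1|>B=|R_2|$, where $R_2=\emptyset$ and $B=1$ if $R$ is connected. Then $N=AB$. By (T), $R_2$ is a chain, which $\Gamma$ and $\Gamma'$ meet in ends $W$ and $W'$. Let $V,V'\in R_1$ be the curves met by $\Gamma,\Gamma'$.

Put $q=|R_2-W|$, with $q=0$ if $B=1$. By (4) and (G),
$$\frac{|R_1-V|}{A}+\frac qB=1-\frac1{AB}. \tag{5}$$
So $qA\equiv-1\pmod B$, and this determines $q$. The same holds for $\Gamma'$. Hence $|R_2-W'|=q$ and $|R_1-V'|=|R_1-V|$. By (Ch), $R_2$ has an automorphism exchanging $W$ and $W'$.

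Call the resolution *symmetric* if the weighted tree $R_1$ has an automorphism exchanging $V$ and $V'$.

Symmetry implies equisingularity. Indeed, blow up all common points of $\Gamma$ and $\Gamma'$, including infinitely near ones. A component of $R$ through such a point is transversal to both curves, and it is fixed by the automorphisms above. So the resulting SNC graph has an automorphism that exchanges $\Gamma,\Gamma'$ and fixes the new curves. This graph is the total transform of both $C$ and $D$.

We may therefore assume $V\ne V'$. Let $Z_1,\dots,Z_g$ be the vertices of the path from $V'$ to $V$, in this order, that have a neighbour in $R_1$ off the path. Valencies are at most 3 in both towers, so each $Z_i$ carries exactly one branch $T_i\subset R_1$ off the path. By (T), $h_i=|T_i|\ge2$. Put $\Pi=h_1\cdots h_g$.

### 4.2 Numerical identities

By (4) and (G),
$$a=\Pi B+Au$$
for an integer $u\ge0$. If $B=1$ then $u=m$, and if $B>1$ then $u>0$.

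Let $N_1=N_{V'}$ and $s_1=s_{V'}$, computed in the tower $\pi$. Define
$$n=B(N_1-1)+q,\qquad t=Bs_1+q+1,\qquad e=t^2-9Bn,\qquad j=\frac{A}{\Pi B+1}.$$

**Lemma 4.** We have
$$jn=\Pi B-1,\qquad jt=s,\qquad e(1+uj)=18Bu. \tag{6}$$
In particular, $n,t,N_1,s_1$ are unchanged if $\pi$ and $\eta$ are exchanged. If $u>0$, then $e$ is even, $e\ge4$, and $ej<18B$.

*Proof.* For $U\in R$, let $U^*$ be the $\mathbb Q$-divisor on $R$ that has intersection $-1$ with $U$ and $0$ with the other components of $R$. Then
$$P_{V'}=V'^*+(\Pi/A)M,\qquad \Xi'=V'^*+W'^*,$$
where $W'^*=0$ if $B=1$. Squaring the first equality and using (5) gives
$$N_1=1-q/B-1/N+\Pi^2B/A.$$
This says $nA=\Pi^2B^2-1$, which is the first identity.

Adjunction on the chain $R_2$ and (G) give $K\cdot W'^*=1-(q+1)/B$. Also $K\cdot\Xi'=1-s/N$. Therefore
$$s_1=-(q+1)/B+s/N+s\Pi/A,$$
which is the second identity.

It follows that $A=j(jn+2)$, that $\delta=j(18B-je)$, and that $a+1=(\Pi B+1)(1+uj)$. Now (3) reads $(1+uj)(18B-je)=18B$, which is the third identity.

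If $u>0$, the third identity gives $e>0$ and $ej<18B$. Since $\gcd(n,B)=1$ and $t\equiv n+B+1\pmod2$, the number $e$ is even. It is a square modulo 9, so $e\ne2$. ∎

Let $L_i$ and $L_i'$ be the branches of $R_1$ at $Z_i$ that contain $V'$ and $V$ respectively. Let $l_i,l_i'$ be their determinants.

**Lemma 5.** Suppose $Z_i\notin\{V,V'\}$. Then
$$n\,l_i=Bh_i(h_1\cdots h_{i-1})^2-1,\qquad n\,l_i'=Bh_i(h_{i+1}\cdots h_g)^2-1. \tag{7}$$
If also $i<g$ and $Z_{i+1}\ne V$, then $h_ih_{i+1}\equiv1\pmod n$. If $L_i,L_i'$ are twigs and $l_i=l_i'$, then they are isomorphic when read from $Z_i$.

*Proof.* Put $x=Bh_i(h_1\cdots h_{i-1})^2$ and $y=Bh_i(h_{i+1}\cdots h_g)^2$. For $\mathcal T=R+\Gamma$, Jacobi's determinant identity and (G) give
$$|\mathcal T-Z_i|\,|\mathcal T-\Gamma|-|\mathcal T-[Z_i,\Gamma]|^2=|\mathcal T-Z_i-\Gamma|.$$
By (T), this reads
$$l_ih_iAB-(l_ih_ih_{i+1}\cdots h_gB)^2=l_ih_il_i'B.$$
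So $A=l_i'+yl_i$, and symmetrically $A=l_i+xl_i'$. Since $xy-1=nA$, solving these two equations gives (7). The congruence follows by comparing (7) for $i$ and $i+1$.

Expanding $|\mathcal T|=1$ along $Z_i$ gives $h_i|L_i-U|\equiv-1\pmod{l_i}$, where $U\in L_i$ is adjacent to $Z_i$. The same holds for $L_i'$, using $R+\Gamma'$. The last claim now follows from (Ch). ∎

### 4.3 Proof of Theorem 2(a)

**Case 1: $u>0$, and no $Z_i$ equals $V$ or $V'$.**

If $g=0$, then $R_1$ is a chain with ends $V,V'$, and it is symmetric by (Ch). Let $g\ge1$. Lemma 4 gives $n\geq1$ and
$$\Pi<\tfrac92n+1. \tag{8}$$
We claim that $h_i=h_{g+1-i}$ for all $i$.

If $g\ge4$, Lemma 5 gives $\Pi\ge\max(n+1,4)^2$, which contradicts (8). So $g\le3$. Suppose $h_1\ne h_g$, say $h_1<h_g$. By (7), $Bh_1\equiv Bh_g\equiv1\pmod n$, so $h_g\ge h_1+n$.

If $g=3$, then $\Pi\ge(n+1)(n+2)$, which again contradicts (8).

If $g=2$, then $n\mid h_1^2-1$ and $h_1(h_1+n)<\frac92n+1$. The only solutions are $(h_1,n)=(2,3)$ and $(3,8)$. In both, $j\ge3B$, so $e=4$. Since $t\equiv n+1\pmod B$, the number $B$ divides $(n+1)^2-4$. Together with $Bh_1\equiv1\pmod n$, this forces $B=2$ and $B=11$ respectively. Then $t^2=9Bn+4$ equals $58$ or $796$, and neither is a square. This proves the claim.

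By (7) we now have $l_i=l'_{g+1-i}$.

If $g=1$, then $L_1,L_1'$ are twigs ending in $V',V$, and Lemma 5 gives symmetry.

If $g\ge2$, each $T_i$ is a twig, because in one of the two towers the other older branch at $Z_i$ contains a trivalent vertex. So the marked vertices of the two towers are $Z_1,\dots,Z_g,\Gamma$ and $Z_g,\dots,Z_1,\Gamma'$, and their older branches have the same determinants. By (T) there is an isomorphism $R+\Gamma\to R+\Gamma'$. It sends $\Gamma$ to $\Gamma'$ and $L_1$ to $L_g'$, so it exchanges $V$ and $V'$.

If $u>0$ and Case 1 does not apply, we may assume $Z_1=V'$, after exchanging $\pi$ and $\eta$.

**Case 2: $Z_1=V'$ and $B\ge2$.** We show that this is impossible.

The vertex $V'$ is trivalent in $R+\Gamma'$, so $\Gamma'+R_2$ contracts to a smooth point. Hence $R_2$ consists of $B-1$ curves of square $-2$. It follows that $q=B-1$ and $V'^2=-B-1$. Thus
$$n=BN_1-1,\qquad e=B(9+B\varepsilon),\qquad\text{where }\varepsilon=(s_1+1)^2-9N_1.$$
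The integer $\varepsilon$ is odd and is a square modulo 9. It exceeds $-9/2$ because $e>0$. So $\varepsilon\ge1$, and Lemma 4 gives $j<18/11$.

On the other hand, $\Gamma+R_2$ consists of the $B$ youngest curves of the tower $\pi$. All multiplicities of $M$ at earlier points are positive multiples of $B$. Since $V'^2=-B-1$, exactly $B$ of these earlier points lie on strict transforms of $V'$. So $M$ has multiplicity at least $B^2$ at the point whose blow-up creates $V'$.

By the proximity relations and descending induction, each multiplicity of $M$ is at least $B^2$ times that of $P_{V'}$. Therefore $\Pi B=-P_{V'}\cdot M\ge B^2N_1$. This gives $j=(\Pi B-1)/(BN_1-1)\ge B\ge2$, a contradiction.

**Case 3: $Z_1=V'$, $B=1$ and $m>0$.**

As $V\ne V'$, Proposition 3 gives $m\in\{1,2\}$. We have $18/\delta=(a+1)/N=m+1/j$, so $j=7/2$ or $j=4$. In both cases $e=4$ by (6). Thus $t^2=9n+4$ with $n>0$, which forces $n\ge5$.

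The determinant $h_1$ divides both $N_1=n+1$ and $\Pi=jn+1$. Hence
$$(j,h_1)=(7/2,\,5)\quad\text{or}\quad(4,\,3).$$
Since $\Pi>5$, we have $g\ge2$.

Suppose $Z_g\ne V$. Then $h_g\equiv1\pmod n$ by (7), and $h_1h_g$ divides $jn+1$. This forces $j=4$, $h_g=n+1$ and $3(n+1)=4n+1$, contrary to $n\ge5$.

So $Z_g=V$, and by symmetry $h_g=h_1$. If $g=2$, then $jn+1=h_1^2$, which has no integer solution $n\ge5$. If $g\ge4$, Lemma 5 gives $\Pi\ge9(n+1)$, which is too large. So $g=3$, and $l_2=l_2'$ by (7).

As in Case 1, $T_1$ and $T_3$ are twigs. Hence $L_2$ and $L_2'$ are twigs, and they are isomorphic by Lemma 5. The vertices $V'$ and $V$ correspond, since the tails beyond them have equal determinants. So the resolution is symmetric.

**Case 4: $u=0$.**

Here $R$ is connected and $\Gamma\cap\Gamma'=\emptyset$, so $C$ has a single branch. The tower $\pi$ truncated at $V'$ is an embedded resolution of $C$. Call its tree $\mathcal T_1$. Likewise $\eta$ truncated at $V$ resolves $D$, with tree $\mathcal T_2$. It suffices to show $\mathcal T_1\simeq\mathcal T_2$. By Lemma 4, their last vertices have the same invariants $N_1,s_1$.

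Let $Z$ be trivalent in $\mathcal T_1$. Both $V'$ and $V$ are younger than $Z$ for $\pi$, since $V$ is the second youngest curve. So $Z$ is trivalent in $R$, with $V$ and $V'$ in the same branch. By (T), this is also the younger branch for $\eta$. Hence $Z$ is trivalent in $\mathcal T_2$, with the same older branches. The converse holds by symmetry.

If there is no trivalent vertex, then (1) gives $\mu\nu=N_1$ and $\mu+\nu=s_1+1$. These equations determine the tree.

Otherwise the two trees agree up to their common last trivalent vertex $Z$. For the last step, (1) gives
$$N_1=\mu(s_1+1)+\mu^2(N_Z-s_Z-1).$$
A branch transversal to $Z$ is singular in the plane, so $N_Z-s_Z\ge2$. The right side is therefore increasing in $\mu$. This determines $\mu$, and then $\nu$. ∎

## 5. At most two curves

Let $Y$ be a smooth completion of $\mathbb P^2\setminus C$ with SNC boundary $\Delta$. Call a component of $\Delta$ *planar* if all the other components are contracted by a birational morphism $Y\to\mathbb P^2$ that embeds $Y\setminus\Delta$.

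**Lemma 6.** Let $d\ne3$. A path $U_1,\dots,U_r$ in $\Delta$ whose interior vertices have valency 2 in $\Delta$ contains at most two planar components.

*Proof.* Suppose it contains three. The components of $\Delta$ form a basis of $\operatorname{Pic}(Y)\otimes\mathbb Q$. Let $U_i^\vee$ be the vector of the dual basis corresponding to $U_i$, and put
$$g_{ij}=U_i^\vee\cdot U_j^\vee,\qquad \lambda_i=(K+\Delta)\cdot U_i^\vee .$$
If $U_i$ is planar, then $dU_i^\vee$ is the pull-back of a line. So $g_{ii}=1/d^2$ and $\lambda_i=1-3/d\neq0$.

Define $v_i\in\mathbb Z^2$ by $v_1=(1,0)$, $v_2=(0,1)$ and
$$v_{i-1}+U_i^2\,v_i+v_{i+1}=0.$$
Then $\det(v_i,v_{i+1})=1$. By adjunction the $\lambda_i$ satisfy the same recurrence, so $\lambda_i=\lambda(v_i)$ for a linear form $\lambda$.

For $1<i<r$, the sum $g_{i-1,j}+U_i^2g_{ij}+g_{i+1,j}$ equals 1 if $i=j$ and 0 otherwise. The symmetric matrix $\frac12\operatorname{sgn}(j-i)\det(v_i,v_j)$ has the same property. Hence
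$$g_{ij}=\beta(v_i,v_j)+\tfrac12\operatorname{sgn}(j-i)\det(v_i,v_j)$$
for a symmetric bilinear form $\beta$.

Distinct planar components have distinct vectors. Otherwise $g_{ij}=1/d^2$, and the Cremona map between the two planes would have degree 1.

So $\beta(v,v)$ takes the same value at three points of the line $\lambda=1-3/d$, and it is therefore constant on that line. A primitive integer vector $v=(x,y)$ with $\lambda(v)=0$ thus satisfies $\beta(v,v)=0$. For $F=xU_1^\vee+yU_2^\vee$ we obtain
$$F^2=xy,\qquad K\cdot F=-x-y.$$

Fix one of the morphisms to $\mathbb P^2$ and write $F=\xi H+F_0$, with $F_0$ exceptional. The exceptional lattice is unimodular, so $F_0$ is integral. Then $\xi^2\in\mathbb Z$, so $F$ is integral too. But $F^2+K\cdot F=xy-x-y$ is odd, which is impossible. ∎

*Proof of Theorem 2(c).* We may assume that some isomorphism from $\mathbb P^2\setminus C$ does not extend. Then $C$ is rational with at most one singular point. Lines, conics and nodal cubics are settled by (a), and curves with at least three branches by [H, Cor. 2.9].

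So let $C$ have two branches, with $d\ne3$. It suffices to show that all non-extendable isomorphisms have the same tower $\pi$, since $\pi$ determines $\eta$ up to a linear map.

Suppose $X_1\ne X_2$ are two such towers, with last curves $\Gamma_1,\Gamma_2$ and target curves $D_1,D_2$. Let $X_0$ be their largest common initial part, and $E$ its last curve. The strict transform $C_0\subset X_0$ is smooth and meets the exceptional tree in exactly two points. A tower that has left the strict transform of $C$ never returns to it.

*The boundary of $X_0$ is SNC.* We use that $R+\Gamma'$ is SNC on each $X_i$.

- If $C_0^2=-1$, one tower is strictly longer than $X_0$. It changes nothing near $C_0$, and its divisor $R$ contains all exceptional curves of $X_0$.
- If $C_0^2\ge0$, the towers continue at the two distinct points where $C_0$ meets the tree. Each tower changes nothing near the other point, so the same argument applies there.

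Hence the boundary graph of $X_0$ has a unique cycle, which passes through $C_0$. On $X_i$, either $R$ has two components, or $R$ is connected and $m=1$. In both cases $\Gamma_i$ lies on the cycle. So all centres after $X_0$ are nodes of the cycle.

Let $Y$ be obtained by performing both towers. All curves of $Y$ created after $X_0$ have valency 2.

If $C_0^2\ge0$, then $\Gamma_1,C_0,\Gamma_2$ lie on a path that contradicts Lemma 6. So $C_0^2=-1$, and the strict transform of $C$ is a $(-1)$-curve on $Y$.

Now $Y$ is the smallest smooth surface dominating all three planes. By (a), the same reasoning applies with $D_1$ or $D_2$ in place of $C$. Thus $\Gamma_1$ and $\Gamma_2$ are also $(-1)$-curves on $Y$, and neither tower contains the other.

The towers therefore continue at the two nodes of the cycle on $E$, and $E$ does not meet $C_0$. Let $T$ be the older branch at $E$ that does not contain the oldest curve. Say $X_1$ continues at $E\cap T$.

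On $X_2$, the chain $R_2$ then contains $T+E$. The strict transform of $C$ meets $T$, whereas $\Gamma_2$ meets this chain in $E$ or in a younger curve. So they meet opposite ends of $R_2$, and every vertex of $R_2$ has valency 2. On $Y$, this path also contains $\Gamma_1$. This contradicts Lemma 6. ∎

## 6. The new counterexamples

The following lemma is a case of a theorem of Noether and Hartshorne [Ha].

**Lemma 7.** Isomorphic integral plane curves of degree $d\ge4$ over $\bar k$ are projectively equivalent.

*Proof.* Transport a general line section of the second curve to the first. We get $d$ distinct smooth points whose divisor has $h^0\ge3$. By Riemann–Roch they impose at most $d-2$ conditions on forms of degree $d-3$. But $d-1$ points impose independent conditions in that degree unless they are collinear. So all $d$ points are collinear, and the isomorphism preserves $\mathcal O(1)$. ∎

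Consequently, the clause of [B, Theorem 1] about isomorphic but inequivalent curves can hold only for their smooth parts.

### 6.1 The mechanism

We adapt Costa's construction [C], replacing his conic by a singular cubic. Let $S=\{f=0\}$ be a geometrically irreducible cubic with singular point $p$. Let $Q\not\ni p$ be a line or a smooth conic such that
$$Q\cdot S=(3\deg Q-1)z+z',\qquad z\ne z'.$$
For $i=1,2$, let $\theta_i:\mathbb P^2\setminus S\to\mathbb P^2\setminus S_i$ be isomorphisms given by Cremona maps of the same degree $a>3$. Let $G_i$ be the divisorial valuation over $p$ that corresponds to the cubic $S_i$. Put $C_i=\theta_i(Q)$.

**Lemma 8.** The curves $C_i$ have degree $a\deg Q$ and one singular point, with two branches.

(i) If an automorphism $\kappa$ of $\mathbb P^2\setminus Q$ preserves $S\setminus Q$ and sends $G_1$ to $G_2$, then $\mathbb P^2\setminus C_1\simeq\mathbb P^2\setminus C_2$.

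(ii) If $G_1\ne G_2$, and only the identity of $\mathrm{PGL}_3(\bar k)$ preserves both $S$ and $Q$, then $C_1\not\simeq C_2$ over $\bar k$.

*Proof.* By Section 3, the only proper base point of $\theta_i$ is $p$, and $\theta_i$ contracts $S$ to a point $p_i$. This gives the first assertion.

(i) The map $\theta_2\kappa\theta_1^{-1}$ is an isomorphism between the complements of $C_1\cup S_1$ and $C_2\cup S_2$. It sends $S_1$ birationally onto $S_2$. A Cremona map is an isomorphism from the complement of its contracted curves to the complement of those of its inverse [BFH, Prop. 2.3]. The claim follows.

(ii) The equation of $S_i$ pulls back to a constant times $f^a$. So $S_i$ meets the two branches of $C_i$ with multiplicities $a(3\deg Q-1)$ and $a$. Near $z$ and $z'$, a general line through $p_i$ pulls back to a multiple of $S$. So the multiplicities of the two branches are in the ratio $(3\deg Q-1):1$.

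Suppose $C_1\simeq C_2$. By Lemma 7, a linear map $\alpha$ sends $C_1$ to $C_2$. It matches the branches according to their multiplicities. Hence $S_1$ and $\alpha^{-1}(S_2)$ cut the same divisor on the normalisation of $C_1$, and their equations are proportional on $C_1$. As $\deg C_1>3$, we get $\alpha(S_1)=S_2$.

Now $\gamma=\theta_2^{-1}\alpha\theta_1$ is an automorphism of $\mathbb P^2\setminus S$ that preserves $Q$. It is linear, since otherwise it would increase the degree of $Q$. So $\gamma$ is the identity. But $\gamma(G_1)=G_2$, a contradiction. ∎

We use the cubics
$$f=X^3+X^2Z+cXYZ-YZ^2,\qquad c\ne-1,$$
which are singular at $p=(0:1:0)$. The function $x=X/Z$ is a coordinate on the normalisation.

The line $Q_1=\{Y=0\}$ meets $S$ twice at $x=0$ and once at $x=-1$. In the chart $Y=1$, the involution
$$\kappa_1(X,Z)=(X,\;X^2+cX-Z)$$
of $\mathbb P^2\setminus Q_1$ preserves $f$.

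### 6.2 Degrees $9q+1$ and $18q+2$

Let $\operatorname{char}k\ne2$ and $c=0$. Besides $Q_1$, we use the conic $Q_2=\{h=0\}$, where
$$h=YZ-X^2-XY+Y^2.$$
On $S$ we have $h/Z^2=x^5(x+2)$. Putting $b=h-Y^2$, one checks that
$$Yf=-(hX^2+2bXY+b^2).$$
Define $\kappa_2(X:Y:Z)=(X':Y:Z')$ by
$$X'=-X-2bY/h,\qquad Z'=Z+(X'-X)(1-2b/h).$$
This substitution preserves $Y$ and $h$, and hence $f$ by the identity above. It is an involution of $\mathbb P^2\setminus Q_2$. In the chart $Y=1$, its linear part at $p$ is $(X-2Z,-Z)$.

A linear map that preserves $S$ and one of $Q_1,Q_2$ fixes the three points $p,z,z'$ of the normalisation. It is therefore the identity.

Put $y=f/Z^3$. Let $r\in k[w]$ have degree $q\ge2$ and no constant term. We use the triangular map
$$\theta_r(x,y)=(x-r(1/y),\,y).$$
Automorphisms of complements were used in a similar way to construct unicuspidal curves in [Y1]; compare also Tono's curves [T].

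In homogeneous coordinates, $\theta_r$ is $(\tilde X:\tilde Y:Z)$, where
$$\tilde X=X-Z\,r(Z^3/f),\qquad \tilde Y=Y+\frac{\tilde X^3+\tilde X^2Z-X^3-X^2Z}{Z^2}.$$
These expressions are regular where $f\ne0$, and they preserve $f$. So $\theta_r$ is an automorphism of $\mathbb P^2\setminus S$, with inverse $\theta_{-r}$. The largest pole order along $S$ is $3q$, so $\deg\theta_r=9q+1$.

The valuation $G_r$ of $\theta_r$ is characterised by two conditions: $y$ has value 1, and $x-r(1/y)$ has value 0 with transcendental residue. Distinct polynomials $r$ give distinct valuations.

**Claim.** For $\kappa\in\{\kappa_1,\kappa_2\}$ we have $\kappa(G_r)=G_{\tilde r}$, where $\tilde r(w)=-r(-w)$.

*Proof.* Write $O(y^i)$ for a function of $G_r$-value at least $i$. In the chart $Y=1$ we have $Z=1/(x^3+x^2-y)$ and $X=xZ$. These have values $3q$ and $2q$.

The map $\kappa$ preserves $f$, and its linear part at $p$ has the form $(X+c_1Z,-Z)$. Since $X^2/Z=1/x+O(y^{2q})$, we get
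$$\frac{X\circ\kappa}{X}=1+\frac{c_1}x+O(y^{2q}),\qquad \frac{Z\circ\kappa}{Z}=-1+\frac{c_2}x+O(y^{2q}).$$
Here and below the $c_i$ are constants. As $1/x=c_3y^q+O(y^{q+1})$, it follows that
$$x\circ\kappa=-x+c_4+O(y),\qquad y\circ\kappa=-y\bigl(1+c_5y^q+O(y^{q+1})\bigr).$$
Therefore
$$\bigl(x-\tilde r(1/y)\bigr)\circ\kappa=-\bigl(x-r(1/y)\bigr)+c_6+O(y).$$
This proves the claim. ∎

Choose $r$ with a nonzero coefficient of $w^2$, so that $\tilde r\ne r$. By Lemma 8, the curves $\theta_r(Q_i)$ and $\theta_{\tilde r}(Q_i)$ have the properties in Theorem 1. Their degree is $9q+1$ for $i=1$ and $18q+2$ for $i=2$.

### 6.3 Fibonacci degrees

Let $|k|\ge4$ and choose $c\notin\{0,-1,-2\}$. Then $S$ has a node with the two rational tangents $Z=0$ and $Z=cX$. The involution $\kappa_1$ exchanges the two branches.

A linear map that preserves $S$ and $Q_1$ fixes $x=0$ and $x=-1$, so it multiplies $x/(x+1)$ by a constant. It also preserves the pair of values $\{1,1/(1+c)\}$ taken at the node. As $(1+c)^2\ne1$, it is the identity.

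We now use the degree 8 transformations of the complement of a nodal cubic, iterated as by Orevkov [O]. Order the two branches. Write $(\mu,\nu)$ for the monomial valuation that takes these values on their local equations.

Blow up seven times along the first branch, creating $E_i=(i,1)$ for $1\le i\le7$. The curves $S,E_1,\dots,E_7$ form a cycle with squares $-1,-2,\dots,-2,-1$. Contracting $S,E_1,\dots,E_6$ gives $\mathbb P^2_k$. The image of $E_7$ is a nodal cubic with rational branches. Repeat the construction along its branch that comes from $E_6\cap E_7$.

After $i$ steps, the last cubic corresponds to the valuation $(w_{i+1},w_i)$ on the first plane, where
$$w_0=0,\qquad w_1=1,\qquad w_{i+1}=7w_i-w_{i-1}.$$
Indeed, by induction it is $(w_i,w_{i-1})$ on the second plane. On the first plane it is then
$$w_{i-1}(6,1)+(w_i-w_{i-1})(7,1)=(w_{i+1},w_i).$$
By (1) and (2), the composite map has degree $w_{i+1}+w_i=F_{4i+2}$.

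Let $\theta_1,\theta_2$ be the composites that start with the two branches of $S$. Then $G_1=(w_{i+1},w_i)$ and $G_2=(w_i,w_{i+1})$. These valuations are distinct, and $\kappa_1$ exchanges them. Lemma 8 with $Q=Q_1$ gives the required curves of degree $F_{4i+2}$.

All curves and maps above are defined over $k$. Every field with more than two elements is covered by §6.2 or §6.3. This proves Theorem 1. ∎
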